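\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\dom}{\operatorname{dom}}

\title{A short proof of the mean value property on\\
Sierpinski gasket type fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of the mean value
theorem of Qiu and Strichartz on the Sierpinski gasket, both for harmonic
functions and for general functions. The neighborhoods are written down
directly from the harmonic coordinates of the point, and no H\"older
condition on the Laplacian is needed. The same construction works on
p.c.f.\ fractals with $D_3$ symmetry.

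\medskip
\noindent\textbf{Keywords.} Sierpinski gasket, mean value neighborhood,
harmonic function, Laplacian, p.c.f.\ fractal.

\noindent\textbf{Mathematics Subject Classification.} 28A80

\section{Introduction}

In $\mathbb R^d$, averaging a harmonic function over a ball returns its
value at the center. For a general $C^2$ function $u$, the discrepancy
recovers the Laplacian:
\[
\lim_{r\to0}\frac{2(d+2)}{r^2}
\left(\frac1{|B_r(x)|}\int_{B_r(x)}u(y)\,dy-u(x)\right)=\Delta u(x).
\]

Which sets can take the place of balls on a fractal? For Kigami's Laplacian
\cite{Ki1,Ki2} on the Sierpinski gasket $\SG$, the answer is easy at a
junction point, where one may use two adjacent cells. The general point
was treated by Qiu and Strichartz \cite[Theorems 3.2, 4.1, 4.2]{QS}. Write
$M_B(u)=\mu(B)^{-1}\int_Bu\,d\mu$. They proved that every nonboundary point
$x$ has neighborhoods $B_k(x)$ shrinking to $x$, each lying between a
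$k$-cell and the union of that cell with its neighbors, such that
$M_{B_k(x)}(h)=h(x)$ for all harmonic $h$. Moreover, there are constants
$c_{B_k(x)}$, comparable to $5^{-k}$ uniformly in $x$, for which
\begin{equation}\label{limit}
\lim_{k\to\infty}\frac{M_{B_k(x)}(u)-u(x)}{c_{B_k(x)}}=\Delta u(x)
\end{equation}
whenever $\Delta u$ is H\"older continuous. They also established the
statement about harmonic functions on p.c.f.\ fractals with $D_3$ symmetry
\cite[Theorem 5.1]{QS}. Qiu, Wu and Yao \cite{QWY} later treated the
tetrahedral gasket. See \cite{St1} for a description of the Laplacian by
cell averages, and \cite{BH} for mean value sets of elliptic operators.

The neighborhoods in \cite{QS} are made by attaching triangular caps to a
cell. The sizes of the caps come from a covering argument in the plane. The
lower bound for $c_{B_k(x)}$ needs the series for the Green's function, a
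scaling lemma and several further estimates.

We avoid these steps by attaching \emph{fully symmetric} pieces. A harmonic
function has the same average over a fully symmetric subset of a cell as
over the whole cell, so such a subset acts as a fraction of the cell. The
value at $x$ is a convex combination of the values at three junction
points, and we simply use its coefficients as the fractions. The lower
bound for $c_{B_k(x)}$ then comes down to $\frac19>\frac1{12}$. We obtain
\eqref{limit} for every $u\in\dom\Delta$.

From \cite{QS} we take the formulation, the averages over one cell and over
two adjacent cells, and the idea of comparing $u$ with a solution of
$\Delta v=1$. No result of that paper is assumed.

Section 2 lists the standard facts we use. Sections 3 and 4 contain the
whole proof on $\SG$. Section 5 deals with $D_3$ symmetric fractals. It
also proves \eqref{limit} on the level 3 gasket and the hexagasket, two
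cases of a question left open in \cite{QS}. Section 6 is a supplement, not
needed for the rest, which gives a short proof for the triangular caps of
\cite{QS} as well.

\section{Calculus on the Sierpinski gasket}

The material of this section is in \cite{Ki2} and
\cite[Chapters 1 and 2]{St2}. Let $V_0=\{q_0,q_1,q_2\}$ be the vertex set
of an equilateral triangle, let $F_i(y)=(y+q_i)/2$, and let $\SG$ be the
attractor of these maps. For a word $w$ of length $k$, put
$F_w=F_{w_1}\circ\dots\circ F_{w_k}$. The $k$-cell $F_w(\SG)$ has vertices
$F_wq_i$, and the standard measure $\mu$ gives it mass $3^{-k}$. The
\emph{copy} of a set $E\subset\SG$ in this cell is $F_w(E)$. Let $V_k$ be
the set of vertices of all $k$-cells. Distinct $k$-cells share at most one
point, which is a vertex of both, and each $p\in V_k\setminus V_0$ lies in
exactly two $k$-cells. A set or function is \emph{symmetric} if it is
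invariant under all six symmetries of the triangle.

Write $p\sim_kq$ for distinct vertices of one $k$-cell. The energy is
\[
\mathcal E(u)=\lim_{k\to\infty}\Big(\frac53\Big)^k
\sum_{p\sim_kq}(u(p)-u(q))^2,
\]
each edge being counted once. A function $u$ of finite energy belongs to
$\dom\Delta$ if there is a continuous function $\Delta u$ with
$\mathcal E(u,\psi)=-\int\psi\,\Delta u\,d\mu$ for all $\psi$ of finite
energy vanishing on $V_0$. We have
$\Delta(u\circ F_w)=5^{-k}(\Delta u)\circ F_w$.

The harmonic functions, those with $\Delta h=0$, have a basis $h_0,h_1,h_2$
with $h_i(q_j)=\delta_{ij}$. These functions are nonnegative, add up to
$1$, and are permuted by the symmetries. For continuous $u$, let $u_k$ be
the function that agrees with $u$ on $V_k$ and is harmonic on each
$k$-cell. For $p\in V_k\setminus V_0$, let
\[
\Delta_ku(p)=\sum_{q\sim_kp}(u(q)-u(p)).
\]
Let $\psi_p$ be harmonic on each $k$-cell, equal to $1$ at $p$ and to $0$
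on the rest of $V_k$. It is nonnegative and supported in the two $k$-cells
at $p$. Using it as a test function gives, for $u\in\dom\Delta$,
\begin{equation}\label{tent}
\Delta_ku(p)=\Big(\frac35\Big)^k\int\psi_p\,\Delta u\,d\mu,
\qquad\text{where}\quad
\Big(\frac35\Big)^k\int\psi_p\,d\mu=\frac23\,5^{-k}.
\end{equation}

For continuous $f$, the problem $\Delta u=-f$, $u|_{V_0}=0$ has the unique
solution $\int G(\cdot,y)f(y)\,d\mu(y)$, where the Green's function $G$ is
continuous and nonnegative. Let $g$ be the solution for $f=1$. It is
nonnegative and symmetric. The function $(u-u_k)\circ F_w$ vanishes on
$V_0$ and has Laplacian $5^{-k}(\Delta u)\circ F_w$. Hence, on each
$k$-cell $C$,
\begin{equation}\label{interp}
|u-u_k|\le5^{-k}\,\max g\,\cdot\,\max_C|\Delta u|.
\end{equation}
In the special case $\Delta v=1$, we get the equalities
\begin{equation}\label{v}
(v_k-v)\circ F_w=5^{-k}g,\qquad \Delta_kv(p)=\tfrac23\,5^{-k}.
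\end{equation}

\section{Mean values of harmonic functions on $\SG$}

\begin{lemma}\label{sym}
If $E\subset\SG$ is a symmetric Borel set and $h$ is harmonic, then
\[
\int_Eh\,d\mu=\mu(E)\,\frac{h(q_0)+h(q_1)+h(q_2)}3=\mu(E)\int_{\SG}h\,d\mu.
\]
\end{lemma}

\begin{proof}
The three integrals $\int_Eh_i\,d\mu$ are equal and add up to $\mu(E)$.
This gives the first equality. The second is its special case $E=\SG$.
\end{proof}

Symmetric sets of prescribed measure are all that we need. The following
choice also makes the neighborhoods connected.

\begin{lemma}\label{collar}
For each $\theta\in[0,1]$ there is a closed, connected, symmetric set
$E(\theta)\supset V_0$ of measure $\theta$. Moreover, $E(1)=\SG$.
\end{lemma}

\begin{proof}
Let $N_s$ consist of the points of $\SG$ within distance $s$ of a side of
the triangle. A line parallel to a side meets at most $2^{j+1}$ of the
$j$-cells, so it has measure zero. Thus $\mu(N_s)$ increases continuously
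from $0$ to $1$. Take $E(\theta)=N_s$, with $s$ the least value for which
$\mu(N_s)=\theta$. A closed set of full measure is all of $\SG$.

To see connectedness, put any one side at the bottom. Given $y\in\SG$, take
nested cells of levels $0,1,2,\dots$ containing $y$. Their lower left
corners converge to $y$ and are no higher than $y$, and consecutive ones
are joined by segments in $\SG$. So each of the three strips making up
$N_s$ is connected. Any two of them share a point of $V_0$.
\end{proof}

Now let $x\in\SG\setminus V_0$, and let $C=F_w(\SG)$ be any $k$-cell that
contains $x$ and misses $V_0$. Such cells exist for all large $k$. Let
$p_i=F_wq_i$, let $C_i$ be the other $k$-cell at $p_i$, and put
$D=C\cup C_0\cup C_1\cup C_2$. The \emph{harmonic coordinates} of $x$ in
$C$ are the numbers $a_i=h_i(F_w^{-1}x)$. They satisfy
\begin{equation}\label{coord}
a_i\ge0,\qquad\sum_ia_i=1,\qquad u_k(x)=\sum_ia_iu(p_i).
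\end{equation}

\begin{definition}\label{def}
Let $B=B_k(x)=C\cup E_0\cup E_1\cup E_2$, where $E_i$ is the copy of
$E(a_i)$ in $C_i$.
\end{definition}

The shape of $B$ relative to $C$ depends only on the position of $x$ in
$C$, and $\mu(B)=2\mu(C)$. Both mean value properties come from the next
identity.

\begin{lemma}\label{key}
For every continuous function $u$,
\begin{equation}\label{identity}
M_B(u_k)-u_k(x)=\frac16\sum_ia_i\,\Delta_ku(p_i).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{sym}, applied on each cell, gives
\[
\int_{E_i}u_k\,d\mu=a_i\int_{C_i}u_k\,d\mu,\qquad
\int_{C\cup C_i}u_k\,d\mu=\frac{\mu(C)}3\big(6u(p_i)+\Delta_ku(p_i)\big).
\]
Since $\sum_ia_i=1$, it follows that
\[
\int_Bu_k\,d\mu=\sum_ia_i\int_{C\cup C_i}u_k\,d\mu
=2\mu(C)\sum_ia_i\Big(u(p_i)+\frac16\Delta_ku(p_i)\Big).
\]
Divide by $\mu(B)=2\mu(C)$ and use \eqref{coord}.
\end{proof}

\begin{theorem}\label{harm}
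The set $B_k(x)$ is a closed connected neighborhood of $x$ with
$C\subset B_k(x)\subset D$, and $M_{B_k(x)}(h)=h(x)$ for every harmonic
function $h$. Choosing one cell $C$ for each large $k$, we have
$\bigcap_kB_k(x)=\{x\}$.
\end{theorem}

\begin{proof}
For harmonic $h$ we have $h_k=h$ and $\Delta_kh=0$ (the subscript here
denotes interpolation), so \eqref{identity} is the mean value property.
Each $E_i$ is closed, connected and contains $p_i$, so $B$ is closed and
connected. If $x$ is not a vertex of $C$, then $C$ is a neighborhood of
$x$. If $x=p_i$, then $a_i=1$ and $B$ contains the neighborhood $C\cup C_i$.
Finally, the diameter of $D$ is $O(2^{-k})$.
\end{proof}

\section{Mean values of general functions on $\SG$}

As in \cite{QS}, take $v$ with $\Delta v=1$ and set
\[
c_B=M_B(v)-v(x).
\]
By Theorem \ref{harm}, the choice of $v$ does not matter. We take $v=-g$.

\begin{lemma}\label{gmax}
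We have $g=\frac1{15}$ on $V_1\setminus V_0$, and $0\le g\le\frac1{12}$ on
$\SG$.
\end{lemma}

\begin{proof}
By symmetry, $g$ has a single value $s$ on $V_1\setminus V_0$, and there
$\Delta_1g=-2s$. By \eqref{v}, $s=\frac1{15}$ and
$g\circ F_i=g_1\circ F_i+\frac15g$. Hence
$\max g\le\frac1{15}+\frac15\max g$.
\end{proof}

\begin{theorem}\label{cB}
For every set $B=B_k(x)$ of Definition \ref{def},
\[
\frac1{36}\,5^{-k}\le c_B\le\frac7{36}\,5^{-k}.
\]
\end{theorem}

\begin{proof}
By \eqref{identity} and \eqref{v}, $M_B(v_k)-v_k(x)=\frac19\,5^{-k}$.
Therefore
\[
c_B=\tfrac19\,5^{-k}+(v_k-v)(x)-M_B(v_k-v).
\]
By \eqref{v} and Lemma \ref{gmax}, $0\le v_k-v\le\frac1{12}\,5^{-k}$. So
$5^kc_B$ lies between $\frac19-\frac1{12}$ and $\frac19+\frac1{12}$.
\end{proof}

\begin{theorem}\label{general}
For every $u\in\dom\Delta$ and every $x\in\SG\setminus V_0$,
\begin{equation}\label{error}
\left|\frac{M_{B_k(x)}(u)-u(x)}{c_{B_k(x)}}-\Delta u(x)\right|
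\le10\,\max_{y\in D}|\Delta u(y)-\Delta u(x)|.
\end{equation}
In particular, \eqref{limit} holds.
\end{theorem}

\begin{proof}
By \eqref{identity} and \eqref{tent},
$|M_B(u_k)-u_k(x)|\le\frac19\,5^{-k}\max_D|\Delta u|$. By \eqref{interp}
and Lemma \ref{gmax}, $|u-u_k|\le\frac1{12}\,5^{-k}\max_D|\Delta u|$ on
$D$. Together these give
\[
|M_B(u)-u(x)|\le\Big(\frac19+\frac2{12}\Big)5^{-k}\max_D|\Delta u|
\le10\,c_B\max_D|\Delta u|.
\]
Applying this to $u-\Delta u(x)\,v$ yields \eqref{error}. The right side of
\eqref{error} tends to $0$ because $\Delta u$ is continuous.
\end{proof}

If $\Delta u$ oscillates by $O(\gamma^k)$ on $k$-cells, which is the
hypothesis in \cite{QS}, then the error in \eqref{error} is $O(\gamma^k)$.

\section{p.c.f.\ fractals with $D_3$ symmetry}

We adopt the setting of \cite[Section 5]{QS}; see \cite{Ki2,St2} for the
definitions. Let $K$ be a connected p.c.f.\ self-similar set generated by
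$N$ similarities, with three boundary points. It carries a regular harmonic
structure whose renormalization factors all equal $r$, and the self-similar
measure $\mu$ with weights $1/N$. A group $\mathcal G\cong D_3$ of
homeomorphisms of $K$ induces all permutations of $V_0$ and preserves the
energy and the measure. The three edges on $V_0$ then have the same
conductance, which we take to be $1$.

We keep the earlier notation. Symmetric now means $\mathcal G$-invariant,
and in $\Delta_k$ an edge is counted once for each cell to which it
belongs. Harmonic functions still satisfy $\Delta_kh=0$ on
$V_k\setminus V_0$, and Lemma \ref{sym} and \eqref{coord} hold unchanged.

There are again symmetric Borel sets $E(\theta)$ of every measure
$\theta\in[0,1]$, with $E(1)=K$. Indeed, the $\mathcal G$-orbits of the
$j$-cells cover $K$ by symmetric sets of measure at most $6N^{-j}$. So
$\mu$ has no atoms on the $\sigma$-algebra of symmetric Borel sets, and a
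probability measure without atoms takes every value in $[0,1]$ \cite{Si}.

\begin{theorem}\label{pcf}
Let $x\in K\setminus V_0$. Let $C$ be a $k$-cell containing $x$ and missing
$V_0$, and let $D$ be the union of the $k$-cells that meet $C$. There is a
neighborhood $B=B_k(x)$ of $x$ with $C\subset B\subset D$ such that
$M_B(h)=h(x)$ for all harmonic $h$. Choosing one such $C$ for each large
$k$, we have $\bigcap_kB_k(x)=\{x\}$.
\end{theorem}

\begin{proof}
Let $d_i\ge1$ be the number of $k$-cells containing the vertex $p_i$ of
$C$, and let $S_i$ be their union. By Lemma \ref{sym},
\[
M_{S_i}(u_k)=u(p_i)+\frac1{3d_i}\Delta_ku(p_i).
\]
Put $\sigma=\sum_ia_i/d_i$. To each $k$-cell $C'\subset D$ assign the
fraction
\[
\theta(C')=\frac1\sigma\sum_{i:\,p_i\in C'}\frac{a_i}{d_i}\in[0,1],
\]
and let $B$ be the union, over these cells, of the copy of $E(\theta(C'))$
in $C'$. Since $\theta(C)=1$, we have $C\subset B\subset D$. If $x=p_i$,
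then $B\supset S_i$, so $B$ is always a neighborhood of $x$. By Lemma
\ref{sym},
\[
\int_Bu_k\,d\mu=\sum_{C'}\theta(C')\int_{C'}u_k\,d\mu
=\frac{\mu(C)}\sigma\sum_ia_iM_{S_i}(u_k).
\]
Taking $u=1$ shows that $\mu(B)=\mu(C)/\sigma$. Hence
\begin{equation}\label{identityK}
M_B(u_k)-u_k(x)=\sum_i\frac{a_i}{3d_i}\,\Delta_ku(p_i).
\end{equation}
For harmonic $u$ this is the mean value property. The diameter of $D$ tends
to $0$ as $k\to\infty$.
\end{proof}

Put $\rho=r/N$, and define $g$ and $c_B$ as before.

\begin{corollary}
If $\max g<\frac19$, then $c_{B_k(x)}$ is comparable to $\rho^k$ uniformly
in $x$, and \eqref{limit} holds for all $u\in\dom\Delta$. This applies to
the level $3$ gasket and to the hexagasket.
\end{corollary}

\begin{proof}
Formulas \eqref{tent}--\eqref{v} hold on $K$ with $r,\rho,d/3$ in place of
$\frac35,\frac15,\frac23$, where $d$ is the number of $k$-cells at $p$. So
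the right side of \eqref{identityK} equals $\frac19\rho^k$ for $u=v$, and
in general its modulus is at most $\frac19\rho^k\max_D|\Delta u|$. The
proofs of Theorems \ref{cB} and \ref{general} now apply with $\max g$ in
place of $\frac1{12}$.

The two examples have $N=6$, and $r=\frac7{15}$ and $r=\frac37$
respectively \cite{St2}. In both, $g$ has a single value $e$ at the six
points of $V_1$ adjacent to $V_0$, and a single value $z$ on the rest of
$V_1\setminus V_0$. The equations $\Delta_1g=-\frac d3\rho$ read
$z-2e=-\frac23\rho$ and $e-z=-\frac16\rho$, so $e=\frac56\rho$ and
$z=\rho$. As in Lemma \ref{gmax}, $\max g\le\rho/(1-\rho)$. This bound is
$\frac7{83}$ and $\frac1{13}$ respectively, and both are less than
$\frac19$.
\end{proof}

\section{Mean value neighborhoods with triangular caps}

We return to $\SG$ and show that the particular sets of \cite{QS} can also
be handled briefly. We use three more standard facts \cite{St2}:
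\begin{itemize}
\item $h_i>0$ off $V_0$;
\item $h_i=\frac25$ at the two points of $V_1$ adjacent to $q_i$, and
$h_i=\frac15$ at the opposite midpoint;
\item harmonic functions take arbitrary values at the three vertices of
any given cell.
\end{itemize}

\begin{lemma}\label{gfine}
We have $\int g\,d\mu=\frac1{18}$ and
$\ \frac13\min_lh_l-\frac1{75}\le g\le\frac13\min_lh_l$.
\end{lemma}

\begin{proof}
Integrating $g\circ F_i=g_1\circ F_i+\frac15g$ and averaging over $i$ gives
$\int g\,d\mu=\frac2{45}+\frac15\int g\,d\mu$, which is the first claim.

Let $f_l=\frac13h_l-g\le\frac13$. On $V_1$ it equals $\frac13$ at $q_l$,
$\frac1{15}$ at the two adjacent points, and $0$ elsewhere. The function
$f_l\circ F_i-\frac15f_l$ is harmonic. Its boundary values vanish if
$i\ne l$ and are positive if $i=l$. Hence $\min f_l\ge\frac15\min f_l$,
that is, $f_l\ge0$. Also, any point lies in some cell $F_iF_j(\SG)$, and
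for $l\notin\{i,j\}$ we have
$f_l\circ F_i\circ F_j=\frac1{25}f_l\le\frac1{75}$. Thus
$0\le\min_lf_l\le\frac1{75}$.
\end{proof}

This lemma is a form of Claims 2--4 in \cite[Section 4]{QS}, whose function
$\widetilde v$ satisfies $\widetilde v\circ F_l=1-3f_l$. The lower constant
in the next theorem is the one found there.

Place $q_0$ at the top. For $0\le c\le1$, let $T(c)$ be the part of $\SG$
whose depth below $q_0$ is at most $c$ times the height of the triangle.
Put
\[
m(c)=\mu(T(c)),\qquad
n(c)=\int_{T(c)}h_1\,d\mu=\int_{T(c)}h_2\,d\mu,\qquad\varphi=m+3n.
\]
Horizontal lines are null, and every horizontal strip of the triangle
contains a cell. So $m$ and $n$ are continuous and strictly increasing,
from $0$ to $1$ and from $0$ to $\frac13$ respectively. Let
$B(c_0,c_1,c_2)$ be the union of $C$ with the \emph{caps}, which are the
copies of $T(c_i)$ in $C_i$, turned so that the apex is at $p_i$.

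\begin{theorem}
Let $a_i\ge0$ and $\sum_ia_i=1$. There is exactly one triple
$(c_0,c_1,c_2)$ with $\min_ic_i=0$ such that $B=B(c_0,c_1,c_2)$ satisfies
$M_B(h)=\sum_ia_ih(p_i)$ for all harmonic $h$. If the $a_i$ are the
harmonic coordinates of $x\in C$, then
$\frac7{1350}\le5^kc_B\le\frac7{18}$, and \eqref{error} holds for this $B$
with $75$ in place of $10$.
\end{theorem}

\begin{proof}
Put $t=\mu(B)/\mu(C)=1+\sum_im(c_i)$ and $\lambda=\frac13-\sum_in(c_i)$.
Let $p_i',p_i''$ be the other vertices of $C_i$. As in
\cite[Lemma 3.2]{QS}, the integral of $u_k$ over the $i$th cap, divided by
$\mu(C)$, is
\begin{multline*}
m(c_i)u(p_i)+n(c_i)\big(u(p_i')+u(p_i'')-2u(p_i)\big)\\
=\varphi(c_i)u(p_i)+n(c_i)\Big(\Delta_ku(p_i)-\sum_ju(p_j)\Big).
\end{multline*}
Adding the three caps and the cell $C$, we get
\begin{equation}\label{capid}
t\,M_B(u_k)=\sum_i(\varphi(c_i)+\lambda)\,u(p_i)
+\sum_in(c_i)\Delta_ku(p_i).
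\end{equation}
So the required property is equivalent to $\varphi(c_i)+\lambda=ta_i$ for
all $i$. Put $\alpha=\min_ia_i$ and $b_i=a_i-\alpha$. Together with
$\min_ic_i=0$, these equations are equivalent to
\begin{equation}\label{system}
\varphi(c_i)=tb_i\quad(i=0,1,2),\qquad\lambda=t\alpha.
\end{equation}

If all $b_i$ vanish, the only solution is $(0,0,0)$. Otherwise, for
$0\le\tau\le2/\max_ib_i$, set $c_i=\varphi^{-1}(\tau b_i)$. Summing the
equations $\varphi(c_i)=\tau b_i$ gives $t-3\lambda=\tau-3\tau\alpha$. So
$t=\tau$ exactly when $\lambda=\tau\alpha$, and \eqref{system} reduces to
the single equation
\[
\tau\alpha+\sum_in\big(\varphi^{-1}(\tau b_i)\big)=\frac13.
\]
The left side is continuous and strictly increasing in $\tau$. It is $0$ at
$\tau=0$, and at least $\frac13$ at the other endpoint, where some $c_i=1$.
This proves existence and uniqueness.

Now let the $a_i$ be the harmonic coordinates of $x$. Then \eqref{capid}
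becomes
\[
M_B(u_k)-u_k(x)=\frac1t\sum_in(c_i)\Delta_ku(p_i),
\]
with $\sum_in(c_i)=\frac13-t\alpha\le\frac13$ and $1\le t\le3$. As in
Theorem \ref{general}, it follows that
\[
|M_B(u)-u(x)|\le\Big(\frac29+\frac2{12}\Big)5^{-k}\max_D|\Delta u|
=\frac7{18}\,5^{-k}\max_D|\Delta u|.
\]
Taking $u=v$ gives the upper bound for $c_B$. Lemma \ref{gfine} gives
$g(F_w^{-1}x)\ge\frac\alpha3-\frac1{75}$ and
$\int_{T(c)}g\,d\mu\le\frac13n(c)$. So by \eqref{v},
\begin{align*}
5^kc_B&=g(F_w^{-1}x)+\frac1t\Big(\frac23\sum_in(c_i)-\int g\,d\mu
-\sum_i\int_{T(c_i)}g\,d\mu\Big)\\
&\ge\frac\alpha3-\frac1{75}
+\frac1t\Big(\frac19-\frac{t\alpha}3-\frac1{18}\Big)
=\frac1{18t}-\frac1{75}\ge\frac7{1350}.
\end{align*}
Hence $|M_B(u)-u(x)|\le75\,c_B\max_D|\Delta u|$, and we finish by applying
this to $u-\Delta u(x)\,v$.
\end{proof}

\end{document}
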